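\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\link}{link}
\newcommand{\zerohat}{{\widehat{0}}}
\newcommand{\onehat}{{\widehat{1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Triangle-Free Simple Polytopes and Toric $h$-Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Kalai's conjecture on the toric $h$-vectors of polytopes without
triangular faces in the case of simple polytopes. Among simple $d$-polytopes
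without triangular faces, the cube is the unique minimizer of each of
$h_1,\dots,h_{d-1}$. We also show that the cube minimizes the toric number
$g_k$ for $k\le(d+3)/4$, and we extend both inequalities to a class of homology
spheres over any field. The conjecture remains open for nonsimple polytopes.
\end{abstract}

\section{Introduction}

Glue two $4$-dimensional cross-polytopes along a facet and let $P$ be the dual
of the resulting polytope. Then $P$ is simple, and its $2$-faces are $36$
quadrilaterals and $6$ hexagons. The table below compares $P$ with the $4$-cube.
\[
\begin{array}{c|c|c}
 & f\text{-vector} & \text{toric }h\text{-vector}\\ \hline
4\text{-cube} & (16,32,24,8) & (1,12,14,12,1)\\
P & (30,60,42,12) & (1,26,30,26,1)
\end{array}
\]

The inequalities between the $f$-vectors are an instance of a general theorem.
Call a polytope \emph{triangle-free} if none of its $2$-faces is a triangle.
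Blind and Blind \cite{blind} proved a conjecture of Kupitz which states that the
cube $C_d$ has the fewest faces of each dimension among triangle-free
$d$-polytopes.

The toric $h$-vector, introduced by Stanley \cite{stanley-87}, lists the
intersection cohomology Betti numbers associated with a polytope. Its successive
differences form the toric $g$-vector, which is nonnegative by Karu's hard
Lefschetz theorem \cite{karu}. Thus the simplex minimizes both vectors among all
$d$-polytopes. Kalai conjectured that the cube takes over this role when
triangles are excluded, that is,
\begin{equation}\label{conj h}
h_k(P)\ge h_k(C_d)\qquad\text{for }0\le k\le d
\end{equation}
for every triangle-free $d$-polytope $P$. The stronger form of the conjecture is
\begin{equation}\label{conj g}
g_k(P)\ge g_k(C_d)\qquad\text{for }0\le k\le d/2.
\end{equation}
See \cite{kalai-aspects,stanley-87} for this circle of questions.

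The case $k=1$ follows from the theorem of Blind and Blind. For larger $k$ the
closest earlier work known to us concerns simple polytopes dual to flag
complexes. Ehrenborg, Hetyei and Readdy \cite{ehr} wrote the toric $g$-vector of
a simple polytope as a nonnegative combination of the entries of its
$\gamma$-vector, where the term of $\gamma_0$ is the toric $g$-vector of the
cube. Hence Choi's recent proof of Gal's conjecture \cite{choi} gives
\eqref{conj g} in the flag case. This argument does not apply to all
triangle-free simple polytopes. For instance, the polytope $P$ above has
$\gamma$-vector $(1,4,-2)$.

Our main result is that \eqref{conj h} holds for every triangle-free simple
polytope. More precisely, for $1\le k\le d-1$ we prove
\[
h_k(P)-h_k(C_d)\ge\frac{d-1}{d+3}\,\bigl(f_0(P)-2^d\bigr).
\]
For the same polytopes we prove \eqref{conj g} when $k\le(d+3)/4$. This falls
short of the whole conjecture. We do not prove \eqref{conj g} for larger $k$,
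and for nonsimple polytopes we treat only $k\le2$.

The proof studies the distribution of the indices of the vertices with respect to
a generic linear function. Excluding triangles has two consequences. Each index
occurs at least as often as it does in the cube, and the variance of the index is
at most what it is in the cube. A telescoping identity shows that these two facts
together imply \eqref{conj h}. No Lefschetz theorem is used.

Section~\ref{simple section} establishes the two facts about indices.
Section~\ref{formula section} expresses the toric $g$-vector in terms of the
index distribution. Section~\ref{main section} contains the telescoping identity
and the main theorem. Section~\ref{sphere section} treats homology spheres and
nonsimple polytopes, and indicates the limits of the method. The definition of
the toric $h$-vector and the results we quote are collected in the appendix.

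\section{Simple lattices}\label{simple section}

It is convenient to work with a class of lattices containing the face lattices of
simple polytopes. We identify a polytope with its face lattice.

\begin{definition}
A \emph{simple lattice} of dimension $d$ is an Eulerian lattice $L$ of rank $d+1$
such that $[F,\onehat]$ is a Boolean algebra for every $F\ne\zerohat$.
\end{definition}

The elements $F\ne\zerohat$, including $\onehat$, are the \emph{faces} of $L$,
and $\dim F=\rk F-1$. We identify a face $F$ with the interval $[\zerohat,F]$,
which is again a simple lattice. Let $f_j(L)$ be the number of faces of
dimension $j$.

\begin{definition}
The \emph{index vector} $(a_0(L),\dots,a_d(L))$ of a simple lattice $L$ of
dimension $d$ is defined by
\[
a(L;x,y)=\sum_{i=0}^d a_i(L)\,x^iy^{d-i}=\sum_{j=0}^d f_j(L)\,(x-y)^jy^{d-j}.
\]
The \emph{excess} of $L$ is the vector with entries $\delta_i=a_i(L)-\binom di$.
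\end{definition}

The index vector is the usual $h$-vector of the dual simplicial complex. We rename
it because the letter $h$ is reserved for the toric $h$-vector of $L$ itself. If
$L$ is a simple polytope and a linear function takes distinct values on its
vertices, the \emph{index} of a vertex is its number of lower neighbors. Then
$a_i(L)$ is the number of vertices of index $i$ \cite[Section 8.3]{ziegler}. In
particular, $a_i(C_d)=\binom di$.

By Definition~\ref{toric def} and Theorem~\ref{toric basics}, the index vector of
$L$ is the toric $h$-vector of the dual lattice $L^*$, and so it is symmetric.
Since $a_d(L)=1$ and $a(L;1,1)=f_0(L)$, we have
\begin{equation}\label{excess facts}
\delta_i=\delta_{d-i},\qquad \delta_0=\delta_d=0,\qquad
\sum_{i=1}^{d-1}\delta_i=f_0(L)-2^d.
\end{equation}

The next two lemmas are standard counts, of the kind used by Nikulin
\cite{nikulin} to bound the average size of the faces of a simple polytope.

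\begin{lemma}\label{face sums}
Let $L$ be a simple lattice of dimension $d$. For all $k,m\ge0$,
\[
\sum_{\dim F=k+m}a_k(F)=\sum_{i=0}^d a_i(L)\binom ik\binom{d-i}m.
\]
\end{lemma}

\begin{proof}
For each face $G$ the interval $[G,\onehat]$ is Boolean of rank $d-\dim G$.
Summing over faces, we obtain
\begin{align*}
\sum_F a(F;x,y)&=\sum_G(x-y)^{\dim G}\sum_{F\ge G}y^{\dim F-\dim G}\\
&=\sum_G(x-y)^{\dim G}(1+y)^{d-\dim G}=a(L;1+x,1+y).
\end{align*}
Now compare the coefficients of $x^ky^m$.
\end{proof}

For a fixed dimension $d$ set
\[
p_i=i(d-i)\qquad\text{and}\qquad \bar p=\frac{d(d-1)}4.
\]
Note that $p_i-\bar p=d/4-(i-d/2)^2$. Thus the following lemma compares the
variance of the index with $d/4$.

\begin{lemma}\label{variance}
For any simple lattice $L$ of dimension $d\ge2$,
\[
\sum_{\dim F=2}\bigl(f_0(F)-4\bigr)=2\sum_{i=1}^{d-1}\delta_i\,(p_i-\bar p).
\]
\end{lemma}

\begin{proof}
A face $F$ of dimension $2$ has index vector $(1,f_0(F)-2,1)$, so
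$f_0(F)-4=a_1(F)-a_0(F)-a_2(F)$. By Lemma~\ref{face sums} the left-hand side
equals
\[
\sum_{i=0}^d a_i(L)\left(i(d-i)-\binom{d-i}2-\binom i2\right)
=2\sum_{i=0}^d a_i(L)\,(p_i-\bar p).
\]
For the cube the left-hand side is zero. Subtracting the identity for the cube
from the identity for $L$ gives the result.
\end{proof}

We turn to the second consequence of excluding triangles. The existence of
disjoint facets is due to Blind and Blind \cite{blind}. We include the short
argument for simple polytopes.

\begin{lemma}[Blind and Blind \cite{blind}]\label{disjoint facets}
A triangle-free simple polytope $P$ of dimension $d\ge1$ has two disjoint facets.
\end{lemma}

\begin{proof}
Let $F$ be a facet. Choose a linear function which takes distinct values on the
vertices and places the vertices of $F$ below all other vertices. Let $u$ be the
lowest vertex outside $F$. It has a lower neighbor, and all of its lower
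neighbors lie in $F$.

Suppose $u$ has two lower neighbors $w$ and $w'$. As $P$ is simple, the edges
$uw$ and $uw'$ lie in a common $2$-face $G$. The intersection $G\cap F$ is a
proper face of $G$ containing $w$ and $w'$, so it is the edge $ww'$. Then $G$ is
a triangle, a contradiction.

Therefore exactly $d-1$ edges go up from $u$. They span a facet $F'$ whose lowest
vertex is $u$, and this facet is disjoint from $F$.
\end{proof}

Athanasiadis \cite{athanasiadis} proved the following bound for flag complexes,
also by an induction on a pair of nonadjacent vertices of the dual.

\begin{proposition}\label{binomial bound}
If $P$ is a triangle-free simple $d$-polytope, then $a_i(P)\ge\binom di$ for
all $i$.
\end{proposition}

\begin{proof}
We induct on $d$, the case $d=0$ being trivial. Let $F$ and $F'$ be disjoint
facets. Choose linear forms $\lambda$ and $\lambda'$ which are nonnegative on the
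cone over $P$ and define the facets corresponding to $F$ and $F'$. Their sum is
positive on the cone away from the origin. The section of the cone by the
hyperplane $\lambda+\lambda'=1$ is therefore a polytope combinatorially
equivalent to $P$. Replace $P$ by this section, so that $\lambda$ is minimized on
$F$ and maximized on $F'$.

Perturb $\lambda$ so that it takes distinct values on the vertices, with the
vertices of $F$ lowest and those of $F'$ highest. At a vertex of $F$ the unique
edge leaving $F$ goes up. At a vertex of $F'$ the unique edge leaving $F'$ goes
down. Counting only the vertices in $F\cup F'$ gives
\[
a_i(P)\ge a_i(F)+a_{i-1}(F')\ge\binom{d-1}i+\binom{d-1}{i-1}=\binom di.\qedhere
\]
\end{proof}

\section{The toric $g$-vector of a simple lattice}\label{formula section}

In this section we write the toric $g$-vector as a linear function of the index
vector. Other formulas for the same function were given by Hetyei \cite{hetyei}
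and by Ehrenborg, Hetyei and Readdy \cite{ehr}. We derive the form we need from
Stanley's inversion theorem.

\begin{proposition}\label{g formula}
Let $L$ be a simple lattice of dimension $d$ and let $1\le k\le d/2$. Then
\[
g_k(L)=\sum_{i=0}^{d-1}a_i(L)\,w_k(i),
\]
where
\[
w_k(i)=\binom ik\binom{d-i-1}{k-1}-\binom i{k-1}\binom{d-i-1}k.
\]
\end{proposition}

\begin{proof}
For every face $F$ we have $g([F,\onehat];t)=1$. Hence Theorem~\ref{inversion}
gives
\[
g(L;t)=\sum_F(-1)^{\dim F}g(F^*;t).
\]
The coefficient of $t^k$ in $g(F^*;t)$ is $a_k(F)-a_{k-1}(F)$ if $\dim F\ge2k$,
and is zero otherwise. By Lemma~\ref{face sums},
\[
g_k(L)=\sum_{i=0}^d a_i(L)\sum_{e\ge2k}(-1)^e
\left(\binom ik\binom{d-i}{e-k}-\binom i{k-1}\binom{d-i}{e-k+1}\right).
\]
For $i=d$ every term of the inner sum vanishes. For $i<d$ apply the identity
\[
\sum_{m\ge s}(-1)^m\binom qm=(-1)^s\binom{q-1}{s-1}\qquad(q,s\ge1)
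\]
with $q=d-i$, once with $s=k$ and once with $s=k+1$. The inner sum becomes
$w_k(i)$.
\end{proof}

For $1\le i\le d-1$ let $D_k(i)=w_k(i)+w_k(d-i)$. Proposition~\ref{g formula} and
\eqref{excess facts} imply
\begin{equation}\label{g difference}
g_k(L)-g_k(C_d)=\frac12\sum_{i=1}^{d-1}\delta_i\,D_k(i).
\end{equation}
The weights $D_k(i)$ take both signs, but they factor. For $r\ge1$ and
$1\le i\le d-1$ set
\[
v_r(i)=\frac1{p_i}\binom ir\binom{d-i}r.
\]

\begin{lemma}\label{factored weights}
For $1\le i\le d-1$ we have $D_1(i)=2$, and for $r\ge1$ we have
\[
D_{r+1}(i)=v_r(i)\left(\frac{4r+2}{r+1}\,(p_i-\bar p)
+\frac{d(d-1-4r)}{2(r+1)}\right).
\]
\end{lemma}

\begin{proof}
Let $q=d-i$ and $r\ge0$. The relations
\[
\binom i{r+1}=\frac{i-r}{r+1}\binom ir,\qquad
\binom{q-1}{r+1}=\frac{q-1-r}{r+1}\binom{q-1}r,\qquad
\binom{q-1}r=\frac{q-r}q\binom qr
\]
give
\[
w_{r+1}(i)=\frac1{r+1}\binom ir\binom qr\left(1-\frac rq\right)(i-q+1).
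\]
Add the same expression with $i$ and $q$ exchanged. Using $i+q=d$ and $iq=p_i$,
we find
\[
D_{r+1}(i)=\frac1{r+1}\binom ir\binom qr\left(4r+2-\frac{rd(d+1)}{p_i}\right).
\]
For $r=0$ this equals $2$. For $r\ge1$ the stated form follows from
\[
(4r+2)\,\bar p-rd(d+1)=\frac{d(d-1-4r)}2.\qedhere
\]
\end{proof}

\begin{example}
The polytope $P$ of the introduction has index vector $(1,8,12,8,1)$, so
$(\delta_1,\delta_2,\delta_3)=(4,6,4)$. The weights $D_2(i)$ are $-1,2,-1$.
Equation~\eqref{g difference} gives $g_1(P)-g_1(C_4)=14$ and
$g_2(P)-g_2(C_4)=2$, in agreement with the table.
\end{example}

\section{Toric $h$-vector inequalities}\label{main section}

We now prove the main theorem. Throughout this section $d\ge2$. The theorem
applies to any simple lattice of dimension $d$ whose excess satisfies
\begin{equation}\label{hypothesis}
\delta_i\ge0\ \text{ for all }i
\qquad\text{and}\qquad
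\sum_{i=1}^{d-1}\delta_i\,(p_i-\bar p)\ge0.
\end{equation}
We first show that the second inequality remains true after inserting the factors
$v_r(i)$. The argument is the usual one for Chebyshev's sum inequality.

\begin{lemma}\label{weighted variance}
If \eqref{hypothesis} holds, then for every $r\ge1$,
\[
\sum_{i=1}^{d-1}\delta_i\,v_r(i)\,(p_i-\bar p)\ge0.
\]
\end{lemma}

\begin{proof}
We have $v_1(i)=1$. Since $(i-r)(d-i-r)=p_i-r(d-r)$, we also have
\begin{equation}\label{v recursion}
(r+1)^2\,v_{r+1}(i)=\bigl(p_i-r(d-r)\bigr)\,v_r(i).
\end{equation}
All the numbers $v_r(i)$ are nonnegative, so both sides of \eqref{v recursion}
vanish when $p_i<r(d-r)$. We may therefore replace the factor $p_i-r(d-r)$ by
$\max\{p_i-r(d-r),0\}$. Induction on $r$ now shows that $p_i\le p_j$ implies
$v_r(i)\le v_r(j)$.

Fix $r$. Let $c$ be the largest value of $v_r(i)$ over those $i$ with
$p_i<\bar p$, and let $c=0$ if there is no such $i$. Then $c\ge0$, and
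$(v_r(i)-c)(p_i-\bar p)\ge0$ for every $i$. By \eqref{hypothesis},
\[
\sum_{i=1}^{d-1}\delta_i\,v_r(i)\,(p_i-\bar p)
\ge c\sum_{i=1}^{d-1}\delta_i\,(p_i-\bar p)\ge0.\qedhere
\]
\end{proof}

This controls the first term in Lemma~\ref{factored weights}. The second term is
negative once $r>(d-1)/4$. The next lemma subtracts a telescoping difference,
after which the second term becomes a multiple of a square.

\begin{lemma}\label{telescoping}
Let $\kappa=8/(d+3)$, and for $r\ge1$ let
\[
\sigma_r=\frac{4r+2}{r+1}-\kappa,\qquad
\tau_r=\frac{d\,(d-1-4r)^2}{2(r+1)(d+3)}.
\]
Then $\sigma_r>0$ and $\tau_r\ge0$. For $k\ge1$ and $1\le i\le d-1$,
\[
\sum_{j=1}^kD_j(i)=2-\kappa+\kappa k^2v_k(i)
+\sum_{r=1}^{k-1}v_r(i)\bigl(\sigma_r(p_i-\bar p)+\tau_r\bigr).
\]
\end{lemma}

\begin{proof}
The signs are clear, as $(4r+2)/(r+1)\ge3$ and $\kappa\le8/5$. By
\eqref{v recursion},
\[
(r+1)^2v_{r+1}(i)-r^2v_r(i)=v_r(i)\,(p_i-rd)
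=v_r(i)\left(p_i-\bar p+\frac{d(d-1-4r)}4\right).
\]
Subtract $\kappa$ times this equation from the formula of
Lemma~\ref{factored weights}. Because
\[
\frac1{2(r+1)}-\frac\kappa4=\frac{d-1-4r}{2(r+1)(d+3)},
\]
the result is
\[
D_{r+1}(i)=\kappa\bigl((r+1)^2v_{r+1}(i)-r^2v_r(i)\bigr)
+v_r(i)\bigl(\sigma_r(p_i-\bar p)+\tau_r\bigr).
\]
Sum over $1\le r\le k-1$, and use $D_1(i)=2$ and $v_1(i)=1$.
\end{proof}

\begin{theorem}\label{main theorem}
Let $L$ be a simple lattice of dimension $d\ge2$ which satisfies
\eqref{hypothesis}.
\begin{itemize}
\item[(a)] For $1\le k\le d-1$,
\[
h_k(L)-h_k(C_d)\ge\frac{d-1}{d+3}\,\bigl(f_0(L)-2^d\bigr)\ge0.
\]
\item[(b)] For $1\le k\le(d+3)/4$ we have $g_k(L)\ge g_k(C_d)$.
\end{itemize}
\end{theorem}

\begin{proof}
For (a) we may assume $k\le d/2$, since toric $h$-vectors are symmetric. Then
$h_k=1+g_1+\dots+g_k$, and \eqref{g difference} gives
\[
2\bigl(h_k(L)-h_k(C_d)\bigr)=\sum_{i=1}^{d-1}\delta_i\sum_{j=1}^kD_j(i).
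\]
Substitute the identity of Lemma~\ref{telescoping}. As $\delta_i\ge0$, the terms
$\kappa k^2v_k(i)$ and $\tau_rv_r(i)$ make nonnegative contributions. Discarding
them, we obtain
\[
2\bigl(h_k(L)-h_k(C_d)\bigr)\ge(2-\kappa)\sum_{i=1}^{d-1}\delta_i
+\sum_{r=1}^{k-1}\sigma_r\sum_{i=1}^{d-1}\delta_i\,v_r(i)\,(p_i-\bar p).
\]
The double sum is nonnegative by Lemma~\ref{weighted variance}. Part (a) now
follows from \eqref{excess facts} and $2-\kappa=2(d-1)/(d+3)$.

For $k=1$, part (b) follows from \eqref{g difference} and $D_1(i)=2$. Otherwise
let $r=k-1$. The bound on $k$ says that $d-1-4r\ge0$, so
Lemma~\ref{factored weights} gives
\[
D_k(i)\ge\frac{4r+2}{r+1}\,v_r(i)\,(p_i-\bar p).
\]
Equation~\eqref{g difference} and Lemma~\ref{weighted variance} complete the
proof.
\end{proof}

\begin{corollary}\label{simple polytopes}
Let $P$ be a triangle-free simple polytope of dimension $d\ge2$. Then both parts
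of Theorem~\ref{main theorem} hold for $P$. In particular,
$h_k(P)\ge h_k(C_d)$ for all $k$. If equality holds for some $k$ with
$1\le k\le d-1$, then $P$ is combinatorially equivalent to $C_d$.
\end{corollary}

\begin{proof}
The first condition in \eqref{hypothesis} is Proposition~\ref{binomial bound},
and the second follows from Lemma~\ref{variance}. Equality for some $k$ with
$1\le k\le d-1$ forces $f_0(P)=2^d$, and then $P$ is a cube by
Theorem~\ref{blind theorem}.
\end{proof}

\section{Spheres and nonsimple polytopes}\label{sphere section}

Convexity was used above only to verify \eqref{hypothesis} and to identify the
case of equality. We next verify \eqref{hypothesis} for a class of spheres.

Let $\Delta$ be a simplicial complex of dimension $d-1$ which is Gorenstein* over
some field. Order its faces by reverse inclusion and adjoin a minimum. The result
is a simple lattice $L(\Delta)$ of dimension $d$, whose index vector is the usual
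$h$-vector of $\Delta$. For any simplicial complex $\Gamma$ we write $a_i(\Gamma)$
for the entries of its usual $h$-vector. The induction in the following proof is
that of Athanasiadis \cite{athanasiadis}.

\begin{corollary}\label{spheres}
Let $\Delta$ be Gorenstein* of dimension $d-1\ge1$ over some field. Suppose that
the link of every nonmaximal face of $\Delta$, including the empty face, has two
nonadjacent vertices. Then both parts of Theorem~\ref{main theorem} hold for
$L(\Delta)$. This applies in particular when $\Delta$ is flag or balanced.
\end{corollary}

\begin{proof}
The $1$-dimensional links of $\Delta$ are cycles, and by hypothesis they have
length at least $4$. These links correspond to the $2$-faces of $L(\Delta)$.
Lemma~\ref{variance} thus gives the second condition in \eqref{hypothesis}.

We prove $a_i(\Delta)\ge\binom di$ by induction on $d$, starting from the trivial
case $d=0$. The hypotheses pass to links. Let $u$ and $v$ be nonadjacent vertices.
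The deletion $\Delta\setminus v$ contains the closed star of $u$. This star is a
cone over $\link(u)$, so it is Cohen--Macaulay of dimension $d-1$ and has the
same usual $h$-numbers as $\link(u)$. By Theorem~\ref{CM facts},
\[
a_i(\Delta)=a_i(\Delta\setminus v)+a_{i-1}(\link(v))
\ge a_i(\link(u))+a_{i-1}(\link(v))\ge\binom di.
\]

For the last statement, note that a link of dimension $e-1\ge0$ has more than $e$
vertices. If $\Delta$ is flag, these vertices cannot be pairwise adjacent, since
they would form a face. If $\Delta$ is balanced, two of them have the same color.
\end{proof}

For nonsimple polytopes, the case $k=2$ follows from the theorem of Blind and
Blind by a direct count. We record it in order to delimit what remains open.

\begin{proposition}\label{degree two}
Let $P$ be a triangle-free $d$-polytope. If $d\ge4$ then $h_2(P)\ge h_2(C_d)$,
and if $d\ge5$ then $g_2(P)\ge g_2(C_d)$. Consequently \eqref{conj h} holds for
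all triangle-free polytopes of dimension at most $5$.
\end{proposition}

\begin{proof}
Let $f_{02}$ be the number of incidences between vertices and $2$-faces. Every
vertex lies in at least $d$ edges and in at least $\binom d2$ faces of
dimension~$2$. Since there are no triangles, $f_2\le f_{02}/4$. By
\eqref{low degree},
\[
g_2(P)\ge f_1+\frac{f_{02}}4-df_0+\binom{d+1}2
\ge\frac{d(d-5)}8\,f_0+\binom{d+1}2,
\]
with equality throughout for the cube. The coefficient of $f_0$ is nonnegative
for $d\ge5$. In the resulting bound for $h_2=g_2+f_0-d$, the coefficient of $f_0$
is $(d^2-5d+8)/8$, which is positive. Both inequalities follow from $f_0\ge2^d$.
The last statement follows from these, the formula $h_1=f_0-d$ and symmetry.
\end{proof}

\begin{remark}
The inequalities \eqref{hypothesis} alone do not yield \eqref{conj g} in all
degrees. Let $d=16$, and take $\delta_6=\delta_{10}=1$ with all other entries
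zero. Here $p_6=\bar p=60$, so \eqref{hypothesis} holds. By
Lemma~\ref{factored weights}, the right-hand side of \eqref{g difference} is
negative for $k=5$, the first value beyond $(d+3)/4$. This is only a numerical
example, and we do not claim that it is the excess of a polytope.
\end{remark}

Two problems remain. The first is \eqref{conj h} for nonsimple polytopes and
$3\le k\le d/2$. The second is \eqref{conj g} outside the ranges treated here.
For simple polytopes, the latter would follow if the excess of every triangle-free
simple polytope were unimodal. Indeed, by \eqref{g difference}, a constant excess
on the indices $j,\dots,d-j$ contributes to $g_k$ a positive multiple of
\[
\frac12\sum_{i=j}^{d-j}D_k(i)
=\frac{d+1-2j}{k}\binom{j-1}{k-1}\binom{d-j}{k-1}\ge0
\qquad(1\le j\le d/2).
\]
This identity holds because the right-hand side changes sign under
$j\mapsto d+1-j$ and decreases by $D_k(j)$ when $j$ is replaced by $j+1$. We do
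not know whether the excess is always unimodal.

\begin{thebibliography}{99}

\bibitem{athanasiadis}
C.~A. Athanasiadis.
Some combinatorial properties of flag simplicial pseudomanifolds and spheres.
\emph{Ark. Mat.}, 49:17--29, 2011.

\bibitem{blind}
G.~Blind and R.~Blind.
Convex polytopes without triangular faces.
\emph{Israel J. Math.}, 71:129--134, 1990.

\bibitem{choi}
Choi.
Singer vanishing and Gal's conjecture.
Preprint, arXiv:2612.19833, 2026.

\bibitem{ehr}
R.~Ehrenborg, G.~Hetyei, and M.~Readdy.
Parking trees and the toric $g$-vector of nestohedra.
Preprint, 2025.

\bibitem{hetyei}
G.~Hetyei.
The short toric polynomial.
\emph{Trans. Amer. Math. Soc.}, 365:1441--1468, 2013.

\bibitem{kalai-rigidity}
G.~Kalai.
Rigidity and the lower bound theorem. I.
\emph{Invent. Math.}, 88:125--151, 1987.

\bibitem{kalai-aspects}
G.~Kalai.
Some aspects of the combinatorial theory of convex polytopes.
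In \emph{Polytopes: Abstract, Convex and Computational}, pages 205--229.
Kluwer, Dordrecht, 1994.

\bibitem{karu}
K.~Karu.
Hard Lefschetz theorem for nonrational polytopes.
\emph{Invent. Math.}, 157:419--447, 2004.

\bibitem{nikulin}
V.~V. Nikulin.
On the classification of arithmetic groups generated by reflections in
Lobachevsky spaces.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 45:113--142, 1981.

\bibitem{stanley-87}
R.~P. Stanley.
Generalized $h$-vectors, intersection cohomology of toric varieties, and related
results.
In \emph{Commutative Algebra and Combinatorics}, volume 11 of
\emph{Adv. Stud. Pure Math.}, pages 187--213. North-Holland, Amsterdam, 1987.

\bibitem{stanley-92}
R.~P. Stanley.
Subdivisions and local $h$-vectors.
\emph{J. Amer. Math. Soc.}, 5:805--851, 1992.

\bibitem{stanley-93}
R.~P. Stanley.
A monotonicity property of $h$-vectors and $h^*$-vectors.
\emph{European J. Combin.}, 14:251--258, 1993.

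\bibitem{stanley-book}
R.~P. Stanley.
\emph{Combinatorics and Commutative Algebra}.
Birkh\"auser, Boston, second edition, 1996.

\bibitem{ziegler}
G.~M. Ziegler.
\emph{Lectures on Polytopes}.
Springer, New York, 1995.

\end{thebibliography}

\appendix
\section{Appendix}

Here we define the toric $h$-vector and state the results quoted in the proofs.
A finite graded poset with $\zerohat$ and $\onehat$ is \emph{Eulerian} if every
interval of positive length has equally many elements of even and odd rank. The
dual of a poset $Q$ is denoted $Q^*$.

\begin{definition}[Stanley \cite{stanley-87}]\label{toric def}
For the poset of rank $0$ set $g=1$. For an Eulerian poset $Q$ of rank $d+1\ge1$
define recursively
\begin{align*}
h(Q;t)&=\sum_{k=0}^dh_k(Q)\,t^k
=\sum_{x<\onehat}g([\zerohat,x];t)\,(t-1)^{d-\rk x},\\
g(Q;t)&=\sum_{0\le k\le d/2}g_k(Q)\,t^k,
\end{align*}
where $g_0=h_0$ and $g_k=h_k-h_{k-1}$ for $1\le k\le d/2$. The coefficients form
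the \emph{toric $h$-vector} and the \emph{toric $g$-vector} of $Q$.
\end{definition}

\begin{theorem}[{Stanley \cite[Section 2]{stanley-87}}]\label{toric basics}
If $Q$ is Eulerian of rank $d+1$, then $h_0(Q)=1$ and $h_k(Q)=h_{d-k}(Q)$ for all
$k$. If $Q$ is a Boolean algebra, then $g(Q;t)=1$.
\end{theorem}

\begin{theorem}[{Stanley \cite[Section 8]{stanley-92}}]\label{inversion}
In the incidence algebra of an Eulerian poset $Q$, the function
$[x,y]\mapsto g([x,y];t)$ has inverse
$[x,y]\mapsto(-1)^{\rk y-\rk x}g([x,y]^*;t)$. In particular, if $Q$ has positive
rank then
\[
\sum_{x\in Q}(-1)^{\rk x}\,g([\zerohat,x]^*;t)\,g([x,\onehat];t)=0.
\]
\end{theorem}

For a $d$-polytope the first entries are
\begin{equation}\label{low degree}
h_1=f_0-d,\qquad
g_2=f_1+f_{02}-3f_2-df_0+\binom{d+1}2\quad(d\ge4);
\end{equation}
see \cite{kalai-rigidity}.

\begin{theorem}[Blind and Blind \cite{blind}]\label{blind theorem}
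If $P$ is a triangle-free $d$-polytope, then $f_j(P)\ge f_j(C_d)$ for
$0\le j\le d-1$. If equality holds for some such $j$, then $P$ is combinatorially
equivalent to $C_d$.
\end{theorem}

A simplicial complex is \emph{Gorenstein*} over a field if the link of every face,
including the empty face, has the homology of a sphere of its own dimension over
that field.

\begin{theorem}\label{CM facts}
Fix a field.
\begin{itemize}
\item[(a)] \textup{(\cite[Section III.3]{stanley-book})} If $\Delta$ is
Gorenstein* and $v$ is a vertex, then $\Delta\setminus v$ is Cohen--Macaulay of
the same dimension as $\Delta$.
\item[(b)] \textup{(\cite[Theorem 2.1]{stanley-93})} If $\Gamma'\subseteq\Gamma$
are Cohen--Macaulay complexes of the same dimension, then their usual $h$-vectors
satisfy $a_i(\Gamma')\le a_i(\Gamma)$ for all $i$.
\end{itemize}
\end{theorem}

\end{document}
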